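\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pf}[1]{\medskip\textsc{Proof of #1}.\ }

\begin{document}

\title[Equivalence of ensembles with diverging susceptibility]{Equivalence of the canonical and the grand canonical ensemble with diverging susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Canonical ensemble, equivalence of ensembles, local Cram\'er theorem, susceptibility, critical point}

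\begin{abstract}
We study $K$ unbounded real spins on an arbitrary graph, with an attractive pair interaction that need not be quadratic or of finite range. Let $\chi$ be the susceptibility, maximized over boundary conditions. We show that the canonical and the grand canonical free energy differ by $O(\chi^4/K)$ in $C^2$ as soon as $K\ge C\chi^4\ln K$. Thus the correlations need not be summable. For $\varphi^4$ ferromagnets in a homogeneous field we improve the bound to $\chi_0^3/K$ up to logarithms, where $\chi_0$ is the zero-field susceptibility, and we show that the resulting threshold $\chi_0\approx K^{1/3}$ is optimal. In particular, the ensembles are equivalent in $C^2$ at the critical point of the $\varphi^4$ model in dimensions $d\ge7$. For the nearest-neighbor chain of Kwon and Menz, and for its non-quadratic versions, we obtain the optimal rate $1/K$ in every $C^n$.
\end{abstract}

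\maketitle

\section{Introduction}

This article is about the canonical ensemble near a phase transition. Far from a phase transition, distant spins are almost independent and the total spin is almost Gaussian. Fixing the total spin then has little effect on the thermodynamic functions. Near a critical point the correlations cease to be summable and the susceptibility diverges. We ask how large the susceptibility may become before the constraint is felt.

We consider spins $x_1,\dots,x_K\in\R$ with a Hamiltonian $H$. The grand canonical ensemble is the probability measure
\[
\mu^\sigma(dx)=\frac1Z\exp\Big(\sigma\sum_{i=1}^Kx_i-H(x)\Big)dx .
\]
The canonical ensemble is obtained by conditioning the mean spin to equal its expectation. We compare the free energies $A_{gce}$ and $A_{ce}$ of the two ensembles together with their derivatives. The second derivative matters most. It decides whether the coarse-grained Hamiltonian is strictly convex, which is the main input of the two-scale approach to logarithmic Sobolev inequalities and hydrodynamic limits \cite{GOVW09}.

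Dobrushin and Tirozzi \cite{DT77} derived the equivalence of ensembles for Gibbs fields from a local central limit theorem. For unbounded spins, the comparison in $C^2$ is known as the local Cram\'er theorem. It was proved for independent spins in \cite{GOVW09,MO13} and for weak interaction in \cite{Me11}. Our starting point is the theorem of Kwon and Menz \cite{KM18}. They consider a chain with perturbed quadratic single-site potential and strong quadratic nearest-neighbor interaction. Assuming that the variance of the total spin is at least of order $K$, they bound $A_{gce}-A_{ce}$ and its first two derivatives by
\[
O(K^{-1}),\qquad O(K^{-1+\varepsilon}),\qquad O(K^{-1/2+\varepsilon}).
\]
Quadratic finite-range interactions of either sign on $\mathbb Z$ are treated in \cite{KM18b,KLM19}. Local central limit theorems for long-range potentials are proved in \cite{EFMX24}. All these works concern systems with bounded susceptibility. Interactions that are not quadratic are listed as an open problem in \cite{KM18}.

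Our first main result, Theorem~\ref{t_main}, bounds the error by a fixed power of the susceptibility $\chi$. It holds for attractive pair interactions on any graph, in any external field, and without symmetry of the potential. It gives equivalence in $C^2$ whenever $\chi\le K^{1/4-\varepsilon}$. For nearest-neighbor chains, quadratic or not, it gives the optimal rate $1/K$ for every derivative and identifies the leading term (Corollary~\ref{c_chain}).

Our second main result determines the correct power for $\varphi^4$ ferromagnets in a homogeneous field. The ensembles are equivalent in $C^2$ if the zero-field susceptibility is at most $K^{1/3-\varepsilon}$ (Theorem~\ref{t_phi4}), and they need not be if it equals $K^{1/3}$ (Theorem~\ref{t_sharp}). This range contains the critical point of the nearest-neighbor model in dimensions $d\ge7$ (Corollary~\ref{c_crit}). Whenever our estimates apply, the coarse-grained Hamiltonian is strictly convex (Corollary~\ref{c_cramer}).

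Let us describe the method. As in \cite{GOVW09,KM18}, Cram\'er's exponential shift and Fourier inversion turn $A_{gce}-A_{ce}$ into an integral of a characteristic function. We control small frequencies through a disc of complex fields in which the partition function has no zeros. Zero-free regions are a familiar source of local limit theorems (see \cite{LPRS16}). That mixing yields such regions goes back to Dobrushin and Shlosman \cite{DS87}. Recent versions start from a spectral gap for point processes \cite{GJMPPS26}, or from coupling independence for discrete spins on graphs of bounded degree \cite{SS26}. Here the radius must be polynomial in $\chi$, for unbounded spins and unbounded degrees. We fix one spin at a time, in the spirit of Weitz \cite{We06}. For attractive interactions this gives an exact recursion for the susceptibility in which all terms are nonnegative. We show that twice the real susceptibility is a supersolution of the complex recursion in a disc of radius $c\chi^{-2}$. For the $\varphi^4$ model we run the same comparison with the integration by parts formula of Brydges, Fr\"ohlich and Spencer \cite{BFS82}. Shlosman's inequalities \cite{Sh86} then make the error quadratic in the field, and the radius becomes $c\chi_0^{-3/2}$.

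We leave the following questions open.
\begin{itemize}
\item For general potentials and fields we only show that the threshold exponent lies between $\frac14$ and $\frac13$.
\item For the $\varphi^4$ model the upper and the lower bound differ by logarithmic factors.
\item We do not decide whether equivalence in $C^2$ fails at the critical point for $d\le6$.
\end{itemize}

Section~\ref{s_setting} contains the setting and the main results. In Section~\ref{s_proofs} we deduce them from three propositions, which are proved in Sections~\ref{s_fourier}, \ref{s_zero} and~\ref{s_ly}.

\section*{Conventions and Notation}

\begin{itemize}
\item The integer $n\ge2$ is the number of derivatives under consideration, and $K\ge2$.
\item Constants $0<c,C<\infty$ may change from line to line. Unless stated otherwise they depend only on $n$ and on the number $B$ introduced below.
\item We write $a\lesssim b$ or $b\gtrsim a$ for $a\le Cb$, and $a=O(b)$ for $|a|\le Cb$.
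\item The imaginary unit is $\ii$, the vector $(1,\dots,1)$ is $\mathbf 1$, and $\mathcal L^{K-1}$ is the Hausdorff measure of dimension $K-1$.
\end{itemize}

\section{Setting and main results}\label{s_setting}

Let $\Lambda=\{1,\dots,K\}$ and
\[
H(x)=\sum_{i\in\Lambda}\big(\psi_i(x_i)+s_ix_i\big)+\sum_{i<j}W_{ij}(x_i,x_j),
\]
where $\psi_i$ and $W_{ij}$ are of class $C^2$ and $s\in\R^K$. We put $W_{ji}(y,x)=W_{ij}(x,y)$ and $m_i=\E_{\mu^\sigma}[X_i]$.

\begin{assumption}\label{a_main}
There is a number $B\ge1$ with the following properties.
\begin{itemize}
\item[(A1)] There is a symmetric matrix $J$ with zero diagonal and $\sum_jJ_{ij}\le B$ such that $0\le-\partial_i\partial_jH\le J_{ij}$ for $i\ne j$.
\item[(A2)] We have $H(x)=H_c(x)+\sum_i\psi_i^b(x_i)$ with $\psi_i^b\in C^2$, $|(\psi_i^b)'|\le B$ and $\sum_j\partial_i\partial_jH_c\ge1/B$ for all $i$.
\item[(A3)] At the field $\sigma$ under consideration, $|\partial_i^2H(x)|\le B(1+|x_i-m_i|)^B$ for all $i$ and $x$.
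\end{itemize}
\end{assumption}

By (A1) and (A2) the Hessian of $H_c$ is diagonally dominant, so $e^{-H}$ has Gaussian decay. The assumption allows double-well potentials at any temperature. If $|\partial_i^2H|\le B$, then (A3) holds for all $\sigma$ and $s$.

Following \cite{KM18}, we define
\[
A_{gce}(\sigma)=\frac1K\ln\int_{\R^K}e^{\sigma\sum_ix_i-H(x)}dx,\qquad
\bar H(m)=-\frac1K\ln\int_{\{\sum_ix_i=Km\}}e^{-H}\,d\mathcal L^{K-1},
\]
and
\[
A_{ce}(\sigma)=\sigma\,m(\sigma)-\bar H(m(\sigma)),\qquad\text{where } m(\sigma)=A_{gce}'(\sigma).
\]
The function $\bar H$ is the coarse-grained Hamiltonian.

A \emph{conditional measure on $A\subset\Lambda$} is the law of $(X_i)_{i\in A}$ under $\mu^\sigma$ given arbitrary values of the other spins. With $S_A=\sum_{i\in A}X_i$ we define the susceptibility
\[
\chi(\sigma)=\max\Big\{1,\ \sup_{A,\,\nu,\,j\in A}\cov_\nu(X_j,S_A)\Big\},
\]
where $\nu$ runs over the conditional measures on $A$.

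\begin{theorem}[Equivalence of ensembles]\label{t_main}
Let Assumption~\ref{a_main} hold at $\sigma$, and set $\ell=\chi(\sigma)^2$. There is a constant $C=C(B,n)$ with the following property. If
\begin{equation}\label{e_size}
K\ge C\ell^2\ln K,
\end{equation}
then $A_{ce}$ is of class $C^n$ near $\sigma$, and at the point $\sigma$
\begin{equation}\label{e_eq}
|A_{gce}-A_{ce}|\lesssim\frac{\ln(2\ell)}K,\qquad
\Big|\frac{d^k}{d\sigma^k}(A_{gce}-A_{ce})\Big|\lesssim\frac{\ell^k}K\quad(1\le k\le n).
\end{equation}
More precisely, for $0\le k\le n$,
\begin{equation}\label{e_lead}
\Big|\frac{d^k}{d\sigma^k}\Big(A_{gce}-A_{ce}-\frac1{2K}\ln\big(2\pi A_{gce}''\big)\Big)\Big|\lesssim\frac{\ell^{k+2}}{K^2}.
\end{equation}
\end{theorem}

For a nearest-neighbor chain the susceptibility is bounded, and we may also allow repulsive bonds.

\begin{corollary}\label{c_chain}
Let $W_{ij}=0$ for $|i-j|>1$ and let $|\partial_i^2H|\le B$. Assume that \textup{(A1)} and \textup{(A2)} hold after replacing some of the $x_i$ by $-x_i$. Then the conclusion of Theorem~\ref{t_main} holds with $\ell=1$ for all $\sigma$ and $s$. In particular, for $K\ge K_0(B,n)$,
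\[
\|A_{gce}-A_{ce}\|_{C^n(\R)}\lesssim\frac1K .
\]
\end{corollary}

The model of \cite{KM18} has $\psi_i(z)=\frac12z^2+\psi_b(z)$, with $\psi_b$ bounded in $C^2$, and $W_{i,i+1}(x,y)=-Jxy$ with $|J|<\frac14$. Corollary~\ref{c_chain} covers it for all $|J|<\frac12$, with no assumption on the variance. By \eqref{e_lead}, the rate $1/K$ is attained for every derivative if $J=0$, $s=0$ and $\psi_b$ is not constant. Indeed, $\ln A_{gce}''$ is then bounded, non-constant and independent of $K$, so none of its derivatives vanishes identically.

Next we consider $\varphi^4$ ferromagnets, that is,
\begin{equation}\label{e_phi4}
H(x)=\sum_i\big(x_i^4+bx_i^2+s_ix_i\big)-\sum_{i<j}J_{ij}x_ix_j,
\end{equation}
with $J_{ij}\ge0$, $\sum_jJ_{ij}\le B$ and $|b|,|s_i|\le B$. Their zero-field susceptibility is
\[
\chi_0=\max_i\sum_j\E[X_iX_j],\qquad\text{computed at $s=0$ and $\sigma=0$}.
\]
It involves no boundary conditions.

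\begin{theorem}\label{t_phi4}
Let $H$ be given by \eqref{e_phi4} with $s=0$, and let $|\sigma|\le B$. Then the conclusion of Theorem~\ref{t_main} holds with
\[
\ell=\lambda\ln^2\lambda,\qquad\lambda=\max\Big\{3,\ \min\big\{\chi_0^{3/2},|\sigma|^{-1}\big\}\Big\}.
\]
\end{theorem}

Hence the ensembles are equivalent in $C^2([-B,B])$ if $\chi_0\le K^{1/3-\varepsilon}$. For $K^{-1/2+\varepsilon}\le|\sigma|\le B$ they are equivalent in $C^2$ on every graph and at every temperature. The next theorem shows that the exponent $\frac13$, and the power $\chi_0^3$ in the error, cannot be improved.

\begin{theorem}[Optimality]\label{t_sharp}
There are absolute constants $c>0$ and $K_0$ with the following property. For every $K\ge K_0$ and every $\kappa\in[1,c\sqrt K]$ there is a Hamiltonian \eqref{e_phi4} with $B=3$, $s=0$ and $\chi_0=\kappa$ such that
\[
A_{ce}''(0)-A_{gce}''(0)\ge c\,\frac{\chi_0^3}K .
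\]
\end{theorem}

Let us apply these results on $\mathbb Z^d$. We identify $\Lambda$ with any set of $K$ lattice sites and take $J_{ij}=\beta$ for nearest neighbors and $J_{ij}=0$ otherwise. The critical coupling is $\beta_c=\sup\{\beta:\sup_\Lambda\chi_0<\infty\}$.

\begin{corollary}[Critical point]\label{c_crit}
Let $0\le\beta\le\beta_c$. For large $K$, with constants that also depend on $d$ and $b$,
\[
\|A_{gce}-A_{ce}\|_{C^2([-B,B])}\lesssim
\begin{cases}
K^{\frac6d-1}\ln^4K&\text{if $d\ge7$ and $s=0$},\\
K^{\frac8d-1}&\text{if $d\ge9$ and $|s_i|\le B$ for all $i$}.
\end{cases}
\]
\end{corollary}

Finally, let $\mathcal H_K$ be the Legendre transform of $A_{gce}$, so that $\mathcal H_K''(m(\sigma))=1/A_{gce}''(\sigma)$.

\begin{corollary}[Local Cram\'er theorem]\label{c_cramer}
Consider the situation of Theorem~\ref{t_main}, Corollary~\ref{c_chain} or Theorem~\ref{t_phi4}, and assume \eqref{e_size} with $C$ large enough. Then at $m=m(\sigma)$
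\[
\Big|\frac{d^k}{dm^k}(\bar H-\mathcal H_K)\Big|\lesssim\frac{(\ell\,\mathcal H_K'')^k}K\quad(1\le k\le n),
\qquad
0<\tfrac12\mathcal H_K''\le\bar H''\le\tfrac32\mathcal H_K''.
\]
\end{corollary}

\section{Proof of the main results}\label{s_proofs}

To include the repulsive bonds of Corollary~\ref{c_chain}, we fix signs $\epsilon_i\in\{\pm1\}$ and replace $\sum_ix_i$ by $T=\sum_i\epsilon_ix_i$ in the definitions of $\mu^\sigma$, $A_{gce}$ and $\bar H$. The sum $S_A$ in the definition of $\chi$ is not changed. In all applications other than Corollary~\ref{c_chain} we take $\epsilon_i=1$. We write
\[
Z(z)=\int e^{zT-H}dx,\qquad F=\ln Z,\qquad V=F''(\sigma)=\var_{\mu^\sigma}(T).
\]
Thus $F=KA_{gce}$ on $\R$, and $F$ extends holomorphically to every disc around $\sigma$ that contains no zero of $Z$.

By (A1), all conditional measures and their linear tilts satisfy the FKG inequality: nondecreasing functions are nonnegatively correlated (see \cite{FKG71,KR80}). In particular, multiplying such a measure by a nondecreasing density raises the expectation of every nondecreasing function. This yields moment bounds that do not depend on $\chi$.

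\begin{lemma}\label{l_mom}
Assume \textup{(A1)} and \textup{(A2)}. Let $\nu$ be a conditional measure on $A$, let $u\in\R^A$, and let $\nu_u$ be the probability measure proportional to $e^{u\cdot x}\nu$. With $a=B(2B+|u|_\infty)$,
\[
|\E_{\nu_u}X_i-\E_\nu X_i|\le a,\qquad \ln\E_\nu\, e^{u\cdot(X-\E_\nu X)}\le a\,|u|_1 .
\]
\end{lemma}

\pf{Lemma~\ref{l_mom}}
Let $e^{-G}$ be the density of $\nu$. The off-diagonal second derivatives of $H_c$ are nonpositive, so $\sum_{j\in A}\partial_i\partial_jH_c\ge1/B$ for $i\in A$. Therefore
\begin{equation}\label{e_shift}
\partial_iG(x)-\partial_iG(x-t\mathbf 1)\ge t/B-2B\qquad(t\ge0,\ i\in A).
\end{equation}
The law of $X+a\mathbf 1$ under $\nu$ has density proportional to $\exp(G(x)-G(x-a\mathbf 1)-u\cdot x)$ with respect to $\nu_u$. By \eqref{e_shift} this density is nondecreasing. Hence $\E_{\nu_u}X_i\le\E_\nu X_i+a$. The lower bound is symmetric. For the second claim we integrate $u\cdot(\E_{\nu_{tu}}X-\E_\nu X)$ over $t\in[0,1]$. \qed

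\begin{lemma}\label{l_basic}
Let Assumption~\ref{a_main} hold. Set $G=H-\sigma T$ and $y_i=x_i-m_i$.
\begin{itemize}
\item[(i)] $|\partial_iG(x)|\lesssim(1+|y_i|)^{B+1}+\sum_jJ_{ij}|y_j|$.
\item[(ii)] $K\lesssim V\lesssim K^2$.
\item[(iii)] If $0<\rho\le1$ and $Z(z)\neq0$ for $|z-\sigma|<\rho$, then $|F''(z)|\lesssim K\rho^{-2}$ for $|z-\sigma|\le\rho/2$.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{l_basic}}
Let $\mathbf m=(m_i)_i$. By (A1) and (A3), the bound in (i) holds for $\partial_iG(x)-\partial_iG(\mathbf m)$. Since $\E\,\partial_iG=0$, Lemma~\ref{l_mom} gives $|\partial_iG(\mathbf m)|\lesssim1$. This proves (i).

Let $Q=\sum_i\epsilon_i\partial_iG$. Integration by parts gives $\cov(T,Q)=K$ and $\E Q^2=\sum_{i,j}\epsilon_i\epsilon_j\E\,\partial_i\partial_jH\lesssim K$. The Cauchy--Schwarz inequality yields $V\gtrsim K$. The upper bound in (ii) follows from Lemma~\ref{l_mom}.

The function $F(z)-F(\sigma)-(z-\sigma)F'(\sigma)$ vanishes at $\sigma$. By Lemma~\ref{l_mom} its real part is at most $CK$ in the disc. The Borel--Carath\'eodory inequality and Cauchy's estimate give (iii). \qed

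\medskip
We now state the three core estimates. The first one reduces the equivalence of ensembles to a bound in a complex disc.

\begin{proposition}\label{p_fourier}
Let Assumption~\ref{a_main} hold and let $D,\ell\ge1$. Suppose that
\begin{equation}\label{e_disc}
Z(z)\ne0\quad\text{and}\quad|F'(z)-F'(\sigma)|\le DV|z-\sigma|\qquad\text{for }|z-\sigma|<\frac1{D\ell}.
\end{equation}
Then the conclusion of Theorem~\ref{t_main} holds for this $\ell$, with constants that also depend on $D$. Moreover,
\begin{equation}\label{e_logder}
\Big|\frac{d^k}{d\sigma^k}\ln A_{gce}''(\sigma)\Big|\lesssim\ell^k\qquad(1\le k\le n).
\end{equation}
\end{proposition}

The other two provide the disc.

\begin{proposition}\label{p_zero}
Assume \textup{(A1)} and \textup{(A2)}. If $|z-\sigma|\le c\chi(\sigma)^{-2}$, then $Z(z)\ne0$ and
\[
|F'(z)-F'(\sigma)|\le\big(2\var_{\mu^\sigma}(S_\Lambda)+K\big)|z-\sigma| .
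\]
\end{proposition}

\begin{proposition}\label{p_ly}
Let $H$ be given by \eqref{e_phi4} with $s=0$, and let $\epsilon_i=1$. Then $Z(z)\ne0$ for $|z|\le c(1+\chi_0)^{-3/2}$.
\end{proposition}

\pf{Theorem~\ref{t_main}}
Here $\var(S_\Lambda)=V\gtrsim K$. Hence Proposition~\ref{p_zero} gives \eqref{e_disc} with $\ell=\chi^2$ and $D\lesssim1$, and Proposition~\ref{p_fourier} applies. \qed

\pf{Corollary~\ref{c_chain}}
After the change of signs, Assumption~\ref{a_main} holds for all $\sigma$ and the conserved quantity is $T$. It suffices to show that $\chi\lesssim1$. Indeed, then $\var(S_\Lambda)\le\chi K\lesssim V$, and we conclude as in the previous proof. Let $\nu$ be a conditional measure on $A$ with density $e^{-G}$.

\emph{Step 1: a Poincar\'e inequality for one spin.} Let $e^{-U}$ be the density of $X_j$. Let $\nu^x$ be the law of $Y=(X_k)_{k\in A\setminus\{j\}}$ given $X_j=x$. Then $U'(x)=\E_{\nu^x}\partial_jG(x,Y)$. Let $t\ge0$ and $a=t+2B^2$. For $k\ne j$, (A1) and \eqref{e_shift} give
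\[
\partial_kG(x+t,y)-\partial_kG(x,y-a\mathbf 1)\ge\partial_kG(x+t,y)-\partial_kG(x+t-a,y-a\mathbf 1)\ge0 .
\]
So the law of $Y+a\mathbf 1$ under $\nu^x$ has a nondecreasing density with respect to $\nu^{x+t}$. Since $\partial_jG$ is nonincreasing in $y$, we obtain
\begin{align*}
U'(x+t)&\ge\E_{\nu^x}\partial_jG(x+t,Y+a\mathbf 1)\\
&\ge\E_{\nu^x}\partial_jG(x+t,Y+t\mathbf 1)-2B^3\ \ge\ U'(x)+t/B-C .
\end{align*}
Let $x_0$ be a minimum point of $U$. Then $U'(x)\ge(x-x_0)/B-C$ for $x\ge x_0$, and hence $\int_x^\infty e^{-U}\lesssim e^{-U(x)}$ for $x\ge x_0$. The symmetric bound holds for $x\le x_0$. Fubini's theorem gives $\E_\nu|f(X_j)-f(x_0)|\lesssim\E_\nu|f'(X_j)|$. We apply this to $f=(g-g(x_0))^2$, with $g$ Lipschitz, and use the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{e_pi}
\var_\nu g(X_j)\lesssim\E_\nu|g'(X_j)|^2 .
\end{equation}

\emph{Step 2: decay of correlations.} Different maximal intervals of $A$ are independent, and on each of them $\nu$ is a Markov chain. Fix a site $i$. For $j\ge i$ in the same interval set $g_j(x)=\E_\nu[X_i\mid X_j=x]$ and $v_j=\var_\nu g_j(X_j)$. Then $g_{j+1}(y)=\E_\nu[g_j(X_j)\mid X_{j+1}=y]$, so
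\[
g_{j+1}'(y)=\cov_\nu\big(g_j(X_j),-\partial_yW_{j,j+1}(X_j,y)\,\big|\,X_{j+1}=y\big).
\]
The second argument is $B$-Lipschitz in $X_j$. Hence Lemma~\ref{l_mom} gives $|g_{j+1}'(y)|^2\lesssim\var_\nu(g_j(X_j)\mid X_{j+1}=y)$. In particular every $g_j$ is Lipschitz. Now \eqref{e_pi} yields $v_{j+1}\le C(v_j-v_{j+1})$. Thus $v_j\lesssim e^{-c(j-i)}$, and $\cov_\nu(X_i,X_j)\lesssim\sqrt{v_j}$ is summable in $j$. \qed

\medskip
For the $\varphi^4$ model we use the following known facts. They hold for all $J_{ij}\ge0$, also if $b$ is replaced by site-dependent numbers $b_i\in\R$. In (F1)--(F4) we assume $s=0$.
\begin{itemize}
\item[(F1)] (Griffiths) At $\sigma=0$, the expectation of a monomial is nonnegative, nondecreasing in each $J_{ij}$ and nonincreasing in each $b_i$.
\item[(F2)] (Lee--Yang) All zeros of $Z$ are purely imaginary.
\item[(F3)] (GHS) $F''$ is nonincreasing on $[0,\infty)$.
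\item[(F4)] (Shlosman) At $\sigma=0$, the joint cumulant $\kappa_{2k}$ of any $2k$ spins, not necessarily distinct, satisfies $(-1)^{k-1}\kappa_{2k}\ge0$.
\item[(F5)] (Ding--Song--Sun) In any external field, $\cov(X_i,X_j)$ is at most its value at zero field.
\end{itemize}
For (F1)--(F3) see \cite{SG73}. For Ising spins, (F4) and (F5) are proved in \cite{Sh86} and \cite{DSS23}. They pass to the $\varphi^4$ model by the approximation of \cite{SG73}; see \cite[Section~1]{CJN23} and \cite[Section~2]{BD24}. Extensions of (F5) to further even potentials are given in \cite{ABBD26,Ho26}.

For $|\sigma|\le B$, the Hamiltonian \eqref{e_phi4} satisfies Assumption~\ref{a_main} with a constant that depends only on $B$. Indeed, (A1) is clear. For (A2) choose $(\psi_i^b)''(x)=\min\{12x^2+2b-B-1,0\}$ and $(\psi_i^b)'(0)=0$. Applying Lemma~\ref{l_mom} to the zero-field measure gives $|m_i|\lesssim1$, and (A3) follows.

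\pf{Theorem~\ref{t_phi4}}
By symmetry we may assume $\sigma\ge0$. By (F2) and Proposition~\ref{p_ly}, $Z$ has no zero in the disc of radius $\rho=c/\lambda$ around $\sigma$. Define
\[
g(\zeta)=\frac1V\,F''\Big(\sigma+\frac\rho2\zeta^2\Big),\qquad|\zeta|\le1 .
\]
Lemma~\ref{l_basic} gives $|g|\le M$ with $M=C\lambda^2\ge e$. By (F3) we have $|g|\le1$ on $[-1,1]$. In the upper half disc, the harmonic measure of the arc seen from $\zeta$ is $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\le2|\zeta|$. The maximum principle for $\ln|g|$ in both half discs gives $|g(\zeta)|\le M^{2|\zeta|}$. Therefore
\[
|F''(z)|\le eV\qquad\text{for }|z-\sigma|\le\frac{\rho}{8\ln^2M}.
\]
This implies \eqref{e_disc} with $\ell=\lambda\ln^2\lambda$ and $D\lesssim1$. \qed

\pf{Corollary~\ref{c_crit}}
The infrared bound states that for $d\ge3$ and $\beta\le\beta_c$, at zero field and with free boundary conditions,
\[
\E[X_iX_j]\lesssim(1+|i-j|)^{2-d}
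\]
(see \cite{FSS76}, and \cite{So82,ADC21} for this pointwise form). Summing over $K$ sites gives $\chi_0\lesssim K^{2/d}$. For $s=0$, Theorem~\ref{t_phi4} applies with $\ell^2\lesssim K^{6/d}\ln^4K$. Condition \eqref{e_size} then holds for large $K$ if $d\ge7$.

A conditional measure on $A$ is a $\varphi^4$ ferromagnet on $A$ in an external field. Hence (F5) and (F1) give $\chi(\sigma)\le\max\{1,\chi_0\}$ for all $s$ and $\sigma$. So Theorem~\ref{t_main} applies with $\ell^2\lesssim K^{8/d}$ if $d\ge9$. \qed

\pf{Corollary~\ref{c_cramer}}
We have $(\bar H-\mathcal H_K)(m(\sigma))=(A_{gce}-A_{ce})(\sigma)$ and $\frac d{dm}=\frac1{A_{gce}''}\frac d{d\sigma}$. By \eqref{e_logder}, the $j$-th derivative of $1/A_{gce}''$ in $\sigma$ is $O(\ell^j/A_{gce}'')$. The first claim now follows from \eqref{e_eq} and the product rule. Lemma~\ref{l_basic}(ii) gives $\mathcal H_K''\lesssim1$. So the case $k=2$ yields $|\bar H''/\mathcal H_K''-1|\lesssim\ell^2/K$, and the second claim follows from \eqref{e_size}. \qed

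\pf{Theorem~\ref{t_sharp}}
We use the Curie--Weiss model, whose critical fluctuations were determined in \cite{EN78}. The probability measure proportional to $e^{-x^4}dx$ has variance $v=0.337\ldots$ and fourth cumulant $\frac14-3v^2<0$. For $0\le\beta\le1/v$ let
\[
H(x)=\sum_ix_i^4-\frac{\beta K}2M^2,\qquad M=\frac1K\sum_ix_i .
\]
This is \eqref{e_phi4} with $J_{ij}=\beta/K$, $b=-\beta/(2K)$ and $B=3$. At $\sigma=0$, the density $p$ of $M$ is proportional to $e^{-K\bar H}$, and $\chi_0=A_{gce}''(0)=K\E M^2$. Set $a=\bar H''(0)$. Since $\bar H$ is even and $m(\sigma)$ is odd,
\begin{equation}\label{e_cw}
A_{ce}''(0)-A_{gce}''(0)=\chi_0(1-a\chi_0).
\end{equation}

Let $I$ be the Legendre transform of $t\mapsto\ln\int e^{tx-x^4}dx$. Then $I''(0)=1/v$ and $I''''(0)=(3v^2-\frac14)/v^4>0$. For $\beta=0$ we have $\chi\lesssim1$. Theorem~\ref{t_main} and Corollary~\ref{c_cramer}, applied to this case with $n=4$, show that for all $\beta$
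\begin{equation}\label{e_cwH}
\bar H(m)=I(m)-\tfrac12\beta m^2+O(1/K)\quad\text{in }C^4([-m_0,m_0]).
\end{equation}
Here $m_0>0$ is a small constant, chosen such that $I''''\ge c$ on $[-m_0,m_0]$. For large $K$ it follows that $|a|\lesssim1$ and $m\bar H'(m)\ge am^2+cm^4$ on this interval.

By (F3), $I''$ is nondecreasing on $[0,\infty)$. Since $I''(m_0/2)>1/v$, we get $I(m)-I(0)\ge(\frac1{2v}+c)m^2$ for $m\ge m_0$. Under the product measure $\mathbb P_0$ with $\beta=0$, Chernoff's bound reads $\mathbb P_0(|M|\ge m)\le2e^{-K(I(m)-I(0))}$. Because $\E_0e^{\beta KM^2/2}\ge1$, integrating this tail bound yields
\[
\E[M^2;|M|>m_0]\le\E_0\big[M^2e^{KM^2/(2v)};|M|>m_0\big]\lesssim e^{-cK}.
\]
Thus $\tilde\chi=K\E[M^2;|M|\le m_0]$ satisfies $\tilde\chi=\chi_0+O(e^{-cK})$. Integration by parts and the Cauchy--Schwarz inequality give
\[
1\ge\int_{-m_0}^{m_0}p\,dm-2m_0p(m_0)=K\int_{-m_0}^{m_0}m\bar H'p\,dm\ge a\tilde\chi+c\,\frac{\tilde\chi^2}K .
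\]
Hence $1-a\chi_0\gtrsim\chi_0^2/K$ if $\chi_0\ge1$ and $K$ is large. Together with \eqref{e_cw} this is the claimed bound.

It remains to find the range of $\chi_0$. It is continuous in $\beta$ and equals $v<1$ at $\beta=0$. At $\beta=1/v$, \eqref{e_cwH} gives $-C\le K(\bar H(m)-\bar H(0))\le C+CKm^4$ on $[-m_0,m_0]$. So $p\lesssim K^{1/4}$ on this interval. Therefore $\mathbb P(|M|\ge cK^{-1/4})\ge\frac12$ and $\chi_0\gtrsim\sqrt K$. \qed

\section{Proof of Proposition~\ref{p_fourier}}\label{s_fourier}

Let
\[
\phi_\sigma(\xi)=\E_{\mu^\sigma}\,e^{\ii\xi(T-F'(\sigma))}.
\]
We split the Fourier integral of $\phi_\sigma$ at a frequency of order $1/\ell$. The inner integral is holomorphic in $\sigma$, so Cauchy's estimate controls all its derivatives at once. For the outer integral we need a bound that uses no information about correlations.

\subsection{Auxiliary estimates}

On a chain one can create independence by conditioning on the even spins, as in \cite{KM18}. This is not possible on a dense graph. We condition instead on the integer parts of the spins and on random bonds of Edwards--Sokal type \cite{ES88}.

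\begin{lemma}\label{l_outer}
Let Assumption~\ref{a_main} hold and let $K\ge4(n+2)$. For $0\le j\le n$ and $\xi\in\R$,
\[
|\partial_\xi^j\phi_\sigma(\xi)|\lesssim K^j(1+|\xi|)^{-n-2}\exp\big(-cK\min\{\xi^2,1\}\big).
\]
\end{lemma}

\pf{Lemma~\ref{l_outer}}
Let $G=H-\sigma T$ and $Y_i=X_i-m_i$.

\emph{Step 1: exponential smallness.} Write $X=N+t$ with $N\in\mathbb Z^K$ and $t\in[0,1)^K$. Since the interaction is a pair interaction,
\[
G(N+t)=G(N)+\sum_iU_i(t_i)-\sum_{i<j}b_{ij}(t_i,t_j),
\]
where $U_i(t_i)=G(N+t_ie_i)-G(N)$ and
\[
b_{ij}(t_i,t_j)=-\int_0^{t_i}\!\!\int_0^{t_j}\partial_1\partial_2W_{ij}(N_i+u,N_j+u')\,du'\,du\in[0,J_{ij}].
\]
Given $X$, declare the pairs $\{i,j\}$ open independently with probabilities $1-e^{-b_{ij}}$. Let $\omega$ be the set of open pairs. Given $(N,\omega)$, the density of $t$ is proportional to
\[
\prod_ie^{-U_i(t_i)}\prod_{\{i,j\}\in\omega}\big(e^{b_{ij}(t_i,t_j)}-1\big).
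\]
So if $i$ is isolated in $\omega$, then $t_i$ is conditionally independent of all other coordinates, with density proportional to $e^{-U_i}$.

Call $i$ good if $|\partial_iG|\le C_0$ on the cube $N+[0,1]^K$. This depends only on $N$. Summing the bound of Lemma~\ref{l_mom} over $u\in\{\pm1\}^K$ gives $\E\exp(\sum_i|Y_i|)\le e^{CK}$. Hence, with probability at least $1-e^{-K}$,
\[
\sum_i\Big(|Y_i|+\sum_jJ_{ij}|Y_j|\Big)\lesssim K .
\]
By Lemma~\ref{l_basic}(i) we can fix $C_0\lesssim1$ such that at least $K/2$ sites are good on this event.

At a good isolated site the density of $t_i$ is at least $e^{-C_0}$ on $[0,1)$. Splitting off this multiple of the uniform distribution, we see that its characteristic function is bounded in modulus by $q=1-c\min\{\xi^2,1\}$. Therefore
\[
|\phi_\sigma(\xi)|\le\E\prod_{i\text{ good}}q^{1_{\{i\text{ isolated}\}}}.
\]
Finner's inequality \cite{Fi92} states that $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$ if the $f_i\ge0$ are functions of independent variables, each of which enters at most two of them. We apply it to the bonds, conditionally on $X$. Each site is isolated with conditional probability at least $e^{-B}$. Hence
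\begin{equation}\label{e_exp}
|\phi_\sigma(\xi)|\le e^{-K}+\big(1-(1-q^2)e^{-B}\big)^{K/4}\le2\exp\big(-cK\min\{\xi^2,1\}\big).
\end{equation}

\emph{Step 2: decay at infinity.} Let $p=4(n+2)$. We integrate by parts once in each of $x_1,\dots,x_p$ and get
\[
|\xi|^p|\phi_\sigma(\xi)|\le\E\big|e^G\partial_1\cdots\partial_pe^{-G}\big| .
\]
Derivatives of $G$ in three distinct variables vanish. So the integrand is a fixed polynomial in the $\partial_iG$ and the $\partial_i\partial_jG$ with $i\ne j$. Its expectation is bounded by (A1), Lemma~\ref{l_mom} and Lemma~\ref{l_basic}(i). Taking the geometric mean with \eqref{e_exp}, we obtain
\[
|\phi_\sigma(\xi)|\lesssim(1+|\xi|)^{-2(n+2)}\exp\big(-cK\min\{\xi^2,1\}\big).
\]

\emph{Step 3: derivatives.} Lemma~\ref{l_mom} gives $|\partial_\xi^{2j}\phi_\sigma|\le\E(\sum_i|Y_i|)^{2j}\lesssim K^{2j}$. For $\xi\ge0$ the claim follows from Step~2 and the Landau--Kolmogorov inequality $\|f^{(j)}\|_\infty^2\le C(j)\|f\|_\infty\|f^{(2j)}\|_\infty$ on the half line $[\xi,\infty)$. The case $\xi<0$ follows by conjugation. \qed

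\subsection{Proof of \eqref{e_eq}, \eqref{e_lead} and \eqref{e_logder}}

Constants may now depend on $D$. By \eqref{e_disc} and Cauchy's estimate, there is a radius $r=c/\ell$ such that for $|z-\sigma|\le2r$
\begin{equation}\label{e_cauchy}
|F^{(2+j)}(z)|\lesssim V\ell^j\quad(0\le j\le n),\qquad|F''(z)-V|\le V/2 .
\end{equation}
This implies \eqref{e_logder}.

By the coarea formula, $\exp(K(A_{ce}-A_{gce}))$ is the density of $(T-F'(\sigma))/\sqrt K$ at $0$. This density is continuous, and $\phi_\sigma$ is integrable by Lemma~\ref{l_outer}. Fourier inversion gives
\begin{equation}\label{e_rep}
K(A_{gce}-A_{ce})=\tfrac12\ln(2\pi A_{gce}'')-\ln(I_{\rm in}+I_{\rm out}),
\end{equation}
where
\[
I_{\rm in}(\sigma)=\sqrt{\frac{F''(\sigma)}{2\pi}}\int_{|\xi|\le r}\phi_\sigma(\xi)\,d\xi,\qquad
I_{\rm out}(\sigma)=\sqrt{\frac{F''(\sigma)}{2\pi}}\int_{|\xi|>r}\phi_\sigma(\xi)\,d\xi .
\]
We keep $r$ fixed when we differentiate in $\sigma$.

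\medskip
\textbf{Estimation of the inner integral.} For $|z-\sigma|\le r$ and $|\xi|\le r$ set
\[
\Psi=F(z+\ii\xi)-F(z)-\ii\xi F'(z)=-\xi^2\int_0^1(1-t)F''(z+\ii t\xi)\,dt,\qquad\Psi_0=-\tfrac12F''(z)\xi^2 .
\]
Replacing $\phi_\sigma$ by $e^\Psi$ extends $I_{\rm in}$ holomorphically to $|z-\sigma|<r$. By \eqref{e_cauchy}, the real parts of $\Psi$ and $\Psi_0$ are at most $-V\xi^2/4$, and
\[
|\Psi-\Psi_0|\lesssim V\ell|\xi|^3,\qquad\Psi-\Psi_0=-\tfrac\ii6F'''(z)\xi^3+O(V\ell^2\xi^4).
\]
Taylor's formula for the exponential along the segment from $\Psi_0$ to $\Psi$ gives
\[
e^\Psi=e^{\Psi_0}\Big(1-\tfrac\ii6F'''(z)\xi^3\Big)+O\Big(\ell^2(V\xi^4+V^2\xi^6)e^{-V\xi^2/4}\Big).
\]
The odd term integrates to zero. Extending the integral of $e^{\Psi_0}$ to $\R$ changes $I_{\rm in}$ by $O(e^{-Vr^2/8})=O(\ell^2/V)$. Hence $I_{\rm in}(z)=1+O(\ell^2/V)$ in the disc. Cauchy's estimate and $V\gtrsim K$ yield
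\begin{equation}\label{e_in}
\Big|\frac{d^k}{d\sigma^k}(I_{\rm in}-1)\Big|\lesssim\frac{\ell^{k+2}}K\qquad(0\le k\le n).
\end{equation}

\textbf{Estimation of the outer integral.} Direct differentiation gives
\[
\partial_\sigma\phi_\sigma=-\ii\,\partial_\xi\phi_\sigma-\ii\xi F''(\sigma)\phi_\sigma .
\]
So $\partial_\sigma^k\phi_\sigma$ is a combination of the $\partial_\xi^j\phi_\sigma$ with $j\le k$. The coefficients are fixed polynomials in $\xi,F'',\dots,F^{(k+1)}$, of degree at most $k$ in $\xi$. By Lemma~\ref{l_mom}, the cumulants satisfy $|F^{(j)}|\lesssim K^j$ for $2\le j\le n+2$. Condition (A3) persists near $\sigma$ with $2^BB$ in place of $B$, because the $m_i$ are continuous. So Lemma~\ref{l_outer} holds uniformly near $\sigma$, and we may differentiate under the integral. We obtain
\begin{equation}\label{e_out}
\Big|\frac{d^k}{d\sigma^k}I_{\rm out}\Big|\lesssim K^{C}e^{-cK/\ell^2}\le\frac1K\qquad(0\le k\le n),
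\end{equation}
provided the constant in \eqref{e_size} is large enough.

\medskip
By \eqref{e_size}, \eqref{e_in} and \eqref{e_out} we have $|I_{\rm in}+I_{\rm out}-1|\le\frac12$. The chain rule shows that the $k$-th derivative of $\ln(I_{\rm in}+I_{\rm out})$ is $O(\ell^{k+2}/K)$. With \eqref{e_rep} this proves \eqref{e_lead}. Finally, Lemma~\ref{l_basic} gives $1\lesssim A_{gce}''(\sigma)\lesssim\ell^2$. Together with \eqref{e_lead} and \eqref{e_logder} this yields \eqref{e_eq}. \qed

\section{Proof of Proposition~\ref{p_zero}}\label{s_zero}

Let $w=z-\sigma$, $\Gamma=1+B\chi$ and $\eta=2|w|\Gamma$. By choosing $c$ small we can make $\eta\Gamma$ as small as we wish. For a conditional measure $\nu$ on $A$ we write
\[
T_A=\sum_{i\in A}\epsilon_iX_i,\qquad \E^w_\nu[f]=\frac{\E_\nu[fe^{wT_A}]}{\E_\nu[e^{wT_A}]} .
\]
We prove the following claim by induction on $|A|$.

\medskip
\emph{For every conditional measure $\nu$ on $A$ we have $\E_\nu e^{wT_A}\ne0$. For every $j\in A$ and every nondecreasing $L$-Lipschitz function $f:\R\to\R$,}
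\begin{equation}\label{e_ind}
\big|\E^w_\nu f(X_j)-\E_\nu f(X_j)\big|\le|w|\Big(2\cov_\nu\big(f(X_j),S_A\big)+\frac LB\Big).
\end{equation}

The proposition follows by taking $A=\Lambda$ and $f(x)=x$ and summing over $j$.

The claim is trivial for $A=\emptyset$. Let $j\in A$ and $A'=A\setminus\{j\}$. Let $\nu^x$ be the conditional measure on $A'$ obtained from $\nu$ by fixing $X_j=x$. We compare the two functions
\[
g(x)=\E_\nu[S_A\mid X_j=x],\qquad\Phi(x)=\E_\nu[e^{wT_A}\mid X_j=x]=e^{w\epsilon_jx}\,\E_{\nu^x}e^{wT_{A'}} .
\]
By the induction hypothesis, $\Phi$ has no real zero.

\emph{Step 1: comparison of the derivatives.} Fix $x$. For $k\in A'$ let $f_k(y)=-\partial_xW_{jk}(x,y)$. By (A1), $f_k$ is nondecreasing and $J_{jk}$-Lipschitz. Differentiation under the integral gives
\begin{align}
g'(x)&=1+\sum_{k\in A'}\cov_{\nu^x}\big(f_k(X_k),S_{A'}\big),\label{e_g}\\
\frac{\Phi'(x)}{\Phi(x)}&=w\epsilon_j+\sum_{k\in A'}\Big(\E^w_{\nu^x}f_k(X_k)-\E_{\nu^x}f_k(X_k)\Big).\label{e_Phi}
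\end{align}
Both $f_k(y)$ and $J_{jk}y-f_k(y)$ are nondecreasing. By the FKG inequality, the $k$-th covariance in \eqref{e_g} therefore lies in $[0,J_{jk}\chi]$. Hence $1\le g'\le\Gamma$. We insert the induction hypothesis into \eqref{e_Phi} and use $\sum_kJ_{jk}\le B$. This gives
\begin{equation}\label{e_key}
\Big|\frac{\Phi'(x)}{\Phi(x)}\Big|\le|w|\big(1+2(g'(x)-1)+1\big)=2|w|g'(x)\le\eta .
\end{equation}
The additive error in \eqref{e_ind} has been absorbed by the leading $1$ in \eqref{e_g}. This is why errors do not accumulate along the induction.

\emph{Step 2: integration over $X_j$.} Let $\bar x=\E_\nu X_j$ and $h=\Phi/\Phi(\bar x)$. By \eqref{e_key},
\begin{equation}\label{e_h}
|h'(x)|\le2|w|g'(x)e^{\eta|x-\bar x|}\le\eta\, e^{\eta|x-\bar x|}.
\end{equation}
Lemma~\ref{l_mom} gives $\E_\nu e^{2|X_j-\bar x|}\lesssim1$. Therefore $|\E_\nu h(X_j)-1|\le C\eta\le\frac12$. In particular, $\E_\nu e^{wT_A}=\Phi(\bar x)\E_\nu h(X_j)\ne0$.

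By homogeneity we may take $L=1$. Let $Y,Y'$ be independent copies of $X_j$ under $\nu$, and let $\Delta=|Y-\bar x|+|Y'-\bar x|$. Then
\[
\E^w_\nu f(X_j)-\E_\nu f(X_j)=\frac{\E\big[(f(Y)-f(Y'))(h(Y)-h(Y'))\big]}{2\,\E h(Y)} .
\]
By \eqref{e_h} we have $|h(Y)-h(Y')|\le2|w|e^{\eta\Delta}|g(Y)-g(Y')|$. Since $f$ and $g$ are nondecreasing, the product $P=(f(Y)-f(Y'))(g(Y)-g(Y'))$ satisfies
\[
0\le P\le\Gamma\Delta^2,\qquad\E P=2\cov_\nu\big(f(X_j),S_A\big).
\]
Consequently,
\[
\big|\E^w_\nu f(X_j)-\E_\nu f(X_j)\big|\le|w|\,\frac{\E P+\Gamma\,\E[\Delta^2(e^{\eta\Delta}-1)]}{1-C\eta}\le|w|\big(\E P+C'\eta\Gamma\big).
\]
The constant $C'$ depends only on $B$. We choose $c$ so small that $C'\eta\Gamma\le1/B$. This proves \eqref{e_ind} and completes the induction. \qed

\section{Proof of Proposition~\ref{p_ly}}\label{s_ly}

Fixing a spin breaks the symmetry $x\mapsto-x$, and the error in Section~\ref{s_zero} was linear in $\eta$. We now use the recursion of \cite{BFS82}, which preserves the symmetry.

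Let $P(u)=u^2+bu$, $S=\sum_ix_i$ and $\Gamma=1+B\chi_0$. For $t\in[0,\infty)^K$ set
\[
[f]_t=\int f(x)\exp\Big(-\sum_iP(x_i^2+2t_i)+\sum_{i<j}J_{ij}x_ix_j\Big)dx,\qquad\langle f\rangle_t=\frac{[f]_t}{[1]_t}.
\]
This is the zero-field model with $b_i=b+4t_i$. For $\theta\ge0$ define
\[
\phi_t(\theta)=\langle\cos\theta S\rangle_t,\qquad r_j(t)=\langle x_jS\rangle_t,\qquad u_j(t,\theta)=\frac{\langle x_j\sin\theta S\rangle_t}{\theta\,\phi_t(\theta)},
\]
with $u_j(t,0)=r_j(t)$. By (F1) we have $0\le r_j\le\chi_0$. We call $\theta_0\ge0$ \emph{admissible} if
\begin{equation}\label{e_adm}
\phi_t(\theta)>0\quad\text{and}\quad|u_j(t,\theta)|\le2r_j(t)+\frac1B\qquad\text{for all $t$, $j$ and $\theta\in[0,\theta_0]$}.
\end{equation}
By (F2) it suffices to show that $\theta_*=c\,\Gamma^{-3/2}$ is admissible. In Steps 1--3, let $\theta\le\theta_*$ be admissible.

\emph{Step 1: the recursion.} We have
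\[
x\,e^{-P(x^2+2t_j)}=-\frac{d}{dx}\int_0^\infty e^{-P(x^2+2t_j+2\tau)}d\tau .
\]
Integration by parts gives $[x_jf]_t=\int_0^\infty\big[\partial_jf+\sum_kJ_{jk}x_kf\big]_{t+\tau e_j}d\tau$. We take $f=S$ and $f=\theta^{-1}\sin\theta S$. With $t'=t+\tau e_j$ and $\omega(\tau)=[1]_{t'}/[1]_t$ this yields
\begin{align}
r_j(t)&=\int_0^\infty\omega(\tau)\Big(1+\sum_kJ_{jk}r_k(t')\Big)d\tau,\label{e_r}\\
u_j(t,\theta)&=\int_0^\infty\omega(\tau)\,\frac{\phi_{t'}(\theta)}{\phi_t(\theta)}\Big(1+\sum_kJ_{jk}u_k(t',\theta)\Big)d\tau.\label{e_u}
\end{align}
Since $P(u+2\tau)-P(u)\ge4\tau^2-2B\tau$ for $u\ge0$, we have $\omega(\tau)\le e^{2B\tau-4\tau^2}$.

\emph{Step 2: the ratio in \eqref{e_u}.} Let $\langle f\rangle_{t,z}=\langle fe^{zS}\rangle_t/\langle e^{zS}\rangle_t$. By (F2) and \eqref{e_adm}, the function $z\mapsto\langle x_j^2\rangle_{t,z}-\langle x_j\rangle_{t,z}^2$ is holomorphic near the disc $|z|\le\theta$. It is even, and its derivatives at $0$ are the cumulants $\kappa_{2k+2}(x_j,x_j,S,\dots,S)$. Since $\langle x_j\rangle_{t,\ii\theta}=\ii\theta u_j$, its Taylor series and (F4) give
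\[
\langle x_j^2\rangle_{t,\ii\theta}+\theta^2u_j^2=\sum_{k\ge0}\frac{(-1)^k\theta^{2k}}{(2k)!}\,\kappa_{2k+2}(x_j,x_j,S,\dots,S)\ge\langle x_j^2\rangle_t .
\]
By \eqref{e_adm} we have $|u_j|\le2\Gamma$. Therefore, for every $t$,
\[
\partial_{t_j}\ln\phi_t(\theta)=4\big(\langle x_j^2\rangle_t-\langle x_j^2\rangle_{t,\ii\theta}\big)\le4\theta^2u_j^2\le16\,\theta^2\Gamma^2 .
\]
Hence $\phi_{t'}(\theta)/\phi_t(\theta)\le\exp(16\theta^2\Gamma^2\tau)$.

\emph{Step 3: improvement of the bound.} By \eqref{e_adm},
\[
\Big|1+\sum_kJ_{jk}u_k(t',\theta)\Big|\le2\Big(1+\sum_kJ_{jk}r_k(t')\Big)\le2\Gamma .
\]
We insert this and Step~2 into \eqref{e_u} and compare with \eqref{e_r}. If $c$ is small enough, then
\begin{equation}\label{e_impr}
\begin{aligned}
|u_j(t,\theta)|&\le2r_j(t)+2\Gamma\int_0^\infty e^{2B\tau-4\tau^2}\big(e^{16\theta^2\Gamma^2\tau}-1\big)d\tau\\
&\le2r_j(t)+C\theta^2\Gamma^3\ \le\ 2r_j(t)+\frac1{2B}.
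\end{aligned}
\end{equation}

\emph{Step 4: continuity.} The value $0$ is admissible. We have $-\partial_\theta\ln\phi_t=\theta\sum_ju_j$. So $\phi_t(\theta)\ge\exp(-K\Gamma\theta_*^2)$ for all $t$ whenever $\theta\le\theta_*$ is admissible. By (F1), the moments $\langle x_j^2\rangle_t$ and $\langle S^4\rangle_t$ are bounded uniformly in $t$. Hence $\phi_t(\theta)$ and $\theta^{-1}\langle x_j\sin\theta S\rangle_t$ are bounded and Lipschitz in $\theta$, uniformly in $t$.

In view of the margin in \eqref{e_impr}, there is therefore a number $\delta>0$, which may depend on $K$ and $H$, with the following property. If $\theta\le\theta_*$ is admissible, then so is $\theta+\delta$. After finitely many steps we reach $\theta_*$. \qed

\end{document}
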